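# The Hodge property of finite spectral triples: the Standard Model with any number of generations, and the general case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dąbrowski, D'Andrea and Sitarz classified the internal Dirac operators of the one-generation Standard Model for which the Hilbert space is a self-Morita equivalence bimodule of the Clifford algebra (the Hodge property). We give the classification for any number $n$ of generations, with no restriction on the Dirac operator. The Hodge operators form exactly $(n+1)^2$ connected families, they realize exactly $n+1$ Clifford algebras, and they are open and dense among the operators satisfying the second-order condition. We also treat unequal numbers of fermion multiplets. Finally, we classify all finite real spectral triples with the Hodge property, for every algebra and every KO-dimension, and give a numerical criterion for the existence of a Hodge Dirac operator.

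## 1. Introduction

All Hilbert spaces are finite-dimensional. A *background* consists of a unital real or complex $*$-algebra $A\subseteq \operatorname{End}(H)$, an antiunitary $J$ with $J^2=\varepsilon=\pm1$, and a sign $\varepsilon'$. In the even case there is also a grading $\gamma$ commuting with $A$, with $J\gamma=\varepsilon''\gamma J$. We write $T^\circ=JT^*J^{-1}$ and require $[A,A^\circ]=0$. A *Dirac operator* is a self-adjoint $D$ with
$$JD=\varepsilon'DJ,\qquad [[D,A],A^\circ]=0,\qquad D\gamma=-\gamma D\ \text{ (even case)}.$$

Let $\mathcal A$ be the complex span of $A$, and let $\mathrm{Cl}_D$ be the algebra generated by $\mathcal A$ and $[D,\mathcal A]$. The operator $D$ satisfies the *second-order condition* if $\mathrm{Cl}_D^\circ\subseteq \mathrm{Cl}_D'$. It has the *Hodge property*, or *is Hodge*, if $\mathrm{Cl}_D^\circ=\mathrm{Cl}_D'$.

### Previous results

- For the Standard Model with one generation, Boyle and Farnsworth [BF] found four families of solutions of the second-order condition.
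- Dąbrowski, D'Andrea and Sitarz [DDS] determined the Hodge operators in each family. For several generations they observed that the second-order condition becomes a system of matrix equations which the four families no longer exhaust. They left that case open [DDS, §6].
- The strongest several-generation result we know is due to Dąbrowski and Sitarz [DS]. It concerns operators of the special form used in [CCM], without leptoquark terms and with normal Yukawa matrices. They determine when the lepton and quark sectors separately generate full matrix algebras. They then prove the Hodge property if, in addition, no neutrino mass equals an up-type quark mass and no charged-lepton mass equals a down-type quark mass. They note that this is only a sufficient condition. The same condition is used in [BS].

The Hodge property for manifolds and products is studied in [DDM]. Finite real spectral triples were classified, without reference to this property, in [Kr, PS, Ca].

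### What is new

1. **Theorem A** gives necessary and sufficient conditions for the Hodge property for every Dirac operator of the Standard Model, with arbitrary multiplicities of the six fermion multiplets.
2. **Theorem B** determines which families exist and describes the set of Hodge operators. For three generations there are sixteen families, of which only four are analogues of those in [DDS].
3. **Corollary C** replaces the sufficient condition of [DS] by an exact one.
4. **Theorem D**, in §5, classifies Hodge operators on an arbitrary background.

We use the idea from [DDS] of enclosing $\mathrm{Cl}_D$ in an algebra $B$ with $B'=B^\circ$. For several generations these algebras vary over products of Grassmannians.

## 2. Results for the Standard Model

### The Dirac operators

Here $A=\mathbb C\oplus\mathbb H\oplus M_3(\mathbb C)$ and $(\varepsilon,\varepsilon',\varepsilon'')=(1,1,-1)$. The algebra $\mathcal A=\mathbb C\oplus\mathbb C\oplus M_2\oplus M_3$ has irreducible modules $V_1,V_{1'},V_2,V_3$, of dimensions $1,1,2,3$. The summand $\mathbb C\subset A$ acts by $\lambda$ on $V_1$ and by $\bar\lambda$ on $V_{1'}$.

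Each multiplet $p$ has a flavour space $F_p=\mathbb C^{n_p}$, a left label $i$, a right label $j$, and a grading:

| $p$ | $\nu$ | $e$ | $L$ | $u$ | $d$ | $Q$ |
|---|---|---|---|---|---|---|
| $(i,j)$ | $(1,1)$ | $(1',1)$ | $(2,1)$ | $(1,3)$ | $(1',3)$ | $(2,3)$ |
| $\gamma$ | $+$ | $+$ | $-$ | $+$ | $+$ | $-$ |

Put $H_p=V_i\otimes F_p\otimes\bar V_j$, $H_{\bar p}=V_j\otimes\bar F_p\otimes\bar V_i$ and $H=\bigoplus_p(H_p\oplus H_{\bar p})$. The operator $J$ conjugates and reverses the tensor factors, and $H_{\bar p}$ has the grading opposite to that of $H_p$.

We assume $n_e,n_L,n_d,n_Q\ge1$ and $n_\nu,n_u\ge0$. The phrase "*$n$ generations*" means that all six numbers equal $n$.

A Dirac operator is given by arbitrary matrices
$$
\begin{gathered}
a_\ell:F_L\to F_\nu,\quad b_\ell:F_L\to F_e,\quad f_\ell:F_Q\to F_u,\quad g_\ell:F_Q\to F_d\qquad(\ell=1,2),\\
x_c:\bar F_u\to F_\nu,\quad y_c:\bar F_u\to F_e\quad(c=1,2,3),\qquad z:\bar F_\nu\to F_e,
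\end{gathered}\tag{1}
$$
together with a symmetric Majorana matrix $M:\bar F_\nu\to F_\nu$. We rederive this known form in §4. The $x_c,y_c$ are the leptoquark couplings. In the notation of [DDS],
$$(a_\ell,b_\ell,f_\ell,g_\ell)=(\alpha_{1,\ell+2},\alpha_{2,\ell+2},\beta_{1,\ell+2},\beta_{2,\ell+2}),\qquad (x_c,y_c,z)=(\delta_{1,c+1},\delta_{2,c+1},\delta_{21}).$$

Define
$$P_D=\operatorname{ran}z^T\subseteq F_\nu,\qquad K_D=\sum_c(\operatorname{ran}x_c^T+\operatorname{ran}y_c^T)\subseteq F_u .$$
For subspaces $P\subseteq F_\nu$ and $K\subseteq F_u$, let $\mathcal V_{P,K}$ be the real vector space of Dirac operators with
$$P_D\subseteq P,\qquad K_D\subseteq K,\qquad \operatorname{ran}a_\ell,\ \operatorname{ran}x_c\subseteq P^\perp,\qquad \operatorname{ran}f_\ell\subseteq K^\perp .$$
An element of $\mathcal V_{P,K}$ amounts to an arbitrary $M$ and two arbitrary diagrams of linear maps:
$$
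\begin{aligned}
\mathsf X:&\quad F_L\xrightarrow{a_\ell}P^\perp,\quad F_L\xrightarrow{b_\ell}F_e,\quad \bar K\xrightarrow{x_c}P^\perp,\quad \bar K\xrightarrow{y_c}F_e,\quad \bar P\xrightarrow{z}F_e;\\
\mathsf Y:&\quad F_Q\xrightarrow{f_\ell}K^\perp,\quad F_Q\xrightarrow{g_\ell}F_d .
\end{aligned}
$$
The diagram $\mathsf X$ has five vertices and $\mathsf Y$ has three.

A *subdiagram* is a family of subspaces, one at each vertex, preserved by all arrows and their adjoints. A diagram is *irreducible* if it has no proper nonzero subdiagram. By Schur's lemma this is a rank condition on a linear system: the only families of operators at the vertices that intertwine all arrows and adjoints are the common scalars.

### The classification

Call $D$ *quark–lepton symmetric* if all $x_c,y_c,z$ vanish and there are unitaries $U_1:F_\nu\to F_u$, $U_2:F_e\to F_d$, $U_3:F_L\to F_Q$ with $U_1a_\ell=f_\ell U_3$ and $U_2b_\ell=g_\ell U_3$ for $\ell=1,2$.

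**Theorem A.** *The second-order condition is equivalent to*
$$z\bar a_\ell=0,\qquad z\bar x_c=0,\qquad x_c\bar f_\ell=0,\qquad y_c\bar f_\ell=0\qquad\text{for all }\ell,c,\tag{2}$$
*that is, to $D\in\mathcal V_{P_D,K_D}$. The operator $D$ is Hodge if and only if*

1. *it satisfies (2);*
2. *the diagrams $\mathsf X$ and $\mathsf Y$ formed with $P=P_D$ and $K=K_D$ are irreducible;*
3. *it is not quark–lepton symmetric.*

*In that case, with $k=\dim K_D$,*
$$\mathrm{Cl}_D\cong\mathbb C\oplus M_3\oplus M_{n_\nu+n_e+2n_L+3k}\oplus M_{n_u+n_d+2n_Q-k}.$$

Let $\Sigma$ be the set of Dirac operators satisfying (2). It is a complex affine variety in the coordinates $(a,b,x,y,\bar z,\bar f,g,M)$. Let $\mathcal H\subseteq\Sigma$ be the set of Hodge operators. For $0\le r\le n_\nu$ and $0\le k\le n_u$, put
$$\mathcal H_{r,k}=\{D\in\mathcal H:\ \dim P_D=r,\ \dim K_D=k\}.$$

**Theorem B.** *The set $\mathcal H_{r,k}$ is nonempty if and only if*
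$$
\begin{gathered}
r\le n_e,\qquad \max(n_\nu,n_e)\le r+2n_L+3k,\qquad \max(n_L/2,\;k/3)\le n_\nu+n_e-r,\\
\max(n_u-k,\;n_d)\le 2n_Q,\qquad n_Q\le2(n_u+n_d-k).
\end{gathered}\tag{3}
$$
*The set $\mathcal H$ is open in $\Sigma$. Its connected components are the nonempty $\mathcal H_{r,k}$, and they are smooth manifolds.*

*For $n$ generations:*

- *$\mathcal H$ has exactly $(n+1)^2$ components, of dimensions*
$$\dim_{\mathbb R}\mathcal H_{r,k}=17n^2+n+10nk-2k^2-2r^2-6rk\qquad(0\le r,k\le n).$$
- *Their closures are exactly the irreducible components of $\Sigma$. In particular, $\mathcal H$ is dense in $\Sigma$.*
- *The Clifford algebras of Hodge operators are exactly $\mathbb C\oplus M_3\oplus M_{4n+3k}\oplus M_{4n-k}$, for $0\le k\le n$.*

The four cases of [DDS] are $(r,k)=(0,0),(n,0),(0,n),(n,n)$. For $n=1$ every vertex has dimension at most one, so irreducibility means that the nonzero arrows connect the nonzero vertices. This recovers the four theorems of [DDS].

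The operators of [CCM] have
$$x_c=y_c=z=0,\qquad (a_1,a_2)=(\Upsilon_\nu,0),\quad (b_1,b_2)=(0,\Upsilon_e),\quad (f_1,f_2)=(\Upsilon_u,0),\quad (g_1,g_2)=(0,\Upsilon_d).$$
Put $h_p=\Upsilon_p^*\Upsilon_p$.

**Corollary C.** *Such an operator is Hodge if and only if*

1. *all four $\Upsilon_p$ are surjective;*
2. *neither of the pairs $(h_\nu,h_e)$ and $(h_u,h_d)$ has a proper nonzero common invariant subspace;*
3. *there is no unitary $U$ with $Uh_\nu U^*=h_u$ and $Uh_eU^*=h_d$.*

Conditions 1 and 2 are those of [DS]. Condition 3 replaces their hypothesis of disjoint spectra.

Suppose each $h_p$ has simple spectrum. A projection commuting with a pair is then diagonal in both eigenbases. So condition 2 says that the bipartite graph of nonzero entries of each mixing matrix is connected. Condition 3 fails only if all the corresponding lepton and quark masses agree and the two mixing matrices agree up to phases of rows and columns.

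Allowing unequal multiplicities has two further consequences.

- With three generations but only two right-handed neutrinos, Corollary C gives Hodge operators with $\operatorname{rank}h_\nu=2$. The conclusion of [DS] that the Hodge property excludes a massless neutrino therefore depends on having three right-handed neutrinos.
- Suppose all multiplicities except $n_\nu$ equal $n$. Then a Hodge operator exists if and only if $n_\nu\le6n$. Necessity follows from (3). For sufficiency take $r=\min(n,n_\nu)$ and $k=n$.

## 3. Three lemmas

In this section the background is arbitrary. A *module* is a Hilbert space $W$ with a unital $*$-representation of $\mathcal A$. On $\operatorname{End}(W)$, let
$$E(T)=\int_{U(\mathcal A)}uTu^*\,du$$
be the projection onto the commutant of $\mathcal A$. A *potential* on $W$ is a self-adjoint operator $\omega$ with $E(\omega)=0$. If $W$ is graded, we also require $\omega$ to be odd.

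The pair $(W,\omega)$ is *irreducible* if no proper nonzero subspace is invariant under $\mathcal A$ and $\omega$. Two pairs are *equivalent* if a unitary intertwines both the actions of $\mathcal A$ and the potentials. These two notions ignore gradings.

The first lemma is a form of the standard decomposition of a finite Dirac operator; compare [Kr, PS, DDS].

**Lemma 1.** *The Dirac operators are exactly the operators*
$$D=\omega+\varepsilon'\omega^\circ+Z,$$
*where $\omega$ is a potential on $H$ commuting with $A^\circ$, and $Z$ is a Dirac operator commuting with $A$ and $A^\circ$. The decomposition is unique, and $\mathrm{Cl}_D$ is generated by $\mathcal A$ and $\omega$. The second-order condition is equivalent to $[\omega,\omega^\circ]=0$.*

*Proof.* Given $D$, put $\omega=D-E(D)=\int u[u^*,D]\,du$. This is a potential in $\mathrm{Cl}_D$, so it commutes with $A^\circ$. Hence $\omega^\circ$ and $Z=E(D)-\varepsilon'\omega^\circ$ commute with $A$. From $Z=D-\omega-\varepsilon'\omega^\circ$ we get $JZJ^{-1}=\varepsilon'Z$, so $Z$ also commutes with $A^\circ$.

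Conversely, any sum of the stated form is a Dirac operator with $D-E(D)=\omega$. Since $[D,a]=[\omega,a]$, the algebra $\mathrm{Cl}_D$ is generated by $\mathcal A$ and $\omega$. All commutators between these generators and their opposites vanish, except possibly $[\omega,\omega^\circ]$. ∎

We use a standard consequence of Schur's lemma and the double commutant theorem.

> **(G)** The algebra $\bigoplus_s\operatorname{End}(W_s)$ is generated by the image of $\mathcal A$ and $\omega=(\omega_s)$ if and only if the pairs $(W_s,\omega_s)$ are irreducible and pairwise inequivalent.

This condition is Zariski open in $\omega$, because it says that some words in the generators form a basis.

**Lemma 2** (cf. [DDS, §3])**.** *Let $B\cong\bigoplus_s\operatorname{End}(W_s)$ be a $*$-subalgebra of $\operatorname{End}(H)$ containing $\mathcal A$ and $\omega$, with $B'=B^\circ$. Then $D$ is Hodge if and only if $\mathrm{Cl}_D=B$. This holds if and only if the pairs $(W_s,\omega_s)$ are irreducible and pairwise inequivalent.*

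*Proof.* We have $\mathrm{Cl}_D^\circ\subseteq B^\circ=B'\subseteq\mathrm{Cl}_D'$. If the two ends are equal, then $\mathrm{Cl}_D=B$. The converse is immediate. Now apply (G). ∎

Next we decide when irreducible diagrams exist. Let $w=(w_{ij})$ be a symmetric matrix of nonnegative integers, viewed as a graph with multiple edges and loops. A diagram of dimension vector $\mathbf d=(d_i)\neq0$ consists of

- $w_{ij}$ linear maps between $\mathbb C^{d_i}$ and $\mathbb C^{d_j}$, in a fixed direction, for each pair $i<j$;
- $w_{ii}$ Hermitian operators on $\mathbb C^{d_i}$, for each $i$.

These diagrams form a real vector space $R(\mathbf d)$ of dimension $\mathbf d^Tw\,\mathbf d$.

For $i$ in the support of $\mathbf d$, put
$$\rho_i=\sum_jw_{ij}d_j-d_i .$$
Call $\mathbf d$ *ample* if its support is connected, all $\rho_i\ge0$, and some $\rho_i>0$. Call $\mathbf d$ *simple* if it is ample, or is the indicator vector of one vertex, or is the indicator vector of two adjacent vertices.

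Part (b) below is a Hermitian version of the theorem of Le Bruyn and Procesi on simple representations of quivers [LP]. We give a direct proof, since we also need the codimension bound.

**Lemma 3.**

(a) *If $\mathbf d$ is ample, the reducible diagrams form a closed semialgebraic subset of $R(\mathbf d)$ of real codimension at least $2$. Moreover, $\dim R(\mathbf d)>\sum_i d_i^2$.*

(b) *An irreducible diagram of dimension vector $\mathbf d$ exists if and only if $\mathbf d$ is simple.*

*Proof.* (a) A reducible diagram is an orthogonal sum, with dimension vectors $\mathbf d=\mathbf d'+\mathbf d''$ and $\mathbf d',\mathbf d''\ne0$. The orthogonal splittings of this type form a product of Grassmannians, of real dimension $2\sum_i d_i'd_i''$. The diagrams respecting a given splitting form a subspace of codimension $2\,\mathbf d'^Tw\,\mathbf d''$. The union of these subspaces is therefore closed and semialgebraic, of codimension at least $2\kappa$, where
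$$\kappa=\mathbf d'^Tw\,\mathbf d''-\sum_id_i'd_i''\in\mathbb Z .$$

Put $t_i=d_i'/d_i\in[0,1]$ on the support. The identity
$$t_i(1-t_j)+t_j(1-t_i)=t_i(1-t_i)+t_j(1-t_j)+(t_i-t_j)^2$$
gives
$$\kappa=\sum_i\rho_id_i\,t_i(1-t_i)+\sum_{i<j}w_{ij}d_id_j(t_i-t_j)^2\ \ge 0 .$$
If $\kappa=0$, connectedness makes all $t_i$ equal. Since some $\rho_i>0$, their common value is $0$ or $1$, which is excluded. Hence $\kappa\ge1$.

Finally, $\dim R(\mathbf d)-\sum_i d_i^2=\sum_i\rho_id_i>0$.

(b) Sufficiency follows from (a) for ample vectors and is clear for the indicator vectors.

Conversely, suppose an irreducible diagram exists and $\sum_i d_i>1$. The support must be connected. If $\rho_i<0$, the maps and adjoints leaving vertex $i$ have targets of total dimension less than $d_i$. They then have a common kernel vector, which spans a proper subdiagram. So all $\rho_i\ge0$.

It remains to treat the case where all $\rho_i=0$. Choose $i$ in the support with $d_i$ minimal. The equation $\sum_jw_{ij}d_j=d_i$ shows that exactly one $j$ in the support has $w_{ij}\ne0$, and that $w_{ij}=1$ and $d_j=d_i$. The same applies to $j$. Thus the support is a single loop or a single edge. The spectral theorem, or the singular value decomposition, then forces $d_i=d_j=1$. ∎

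## 4. Proofs for the Standard Model

### The form of $D$

Apply Lemma 1. The potential $\omega$ preserves the right label $j$ and acts trivially on the factor $\bar V_j$.

- For $j=1'$ or $j=2$, all summands have the same grading, so $\omega$ vanishes on them.
- For $j=3$, the positive summands are $u,d$ and the negative summand is $Q$.
- For $j=1$, the positive summands are $\nu,e$ and the negative summands are $L,\bar u,\bar\nu$.

The condition $E(\omega)=0$ removes exactly the block $\bar\nu\to\nu$, the only one between equal left labels. The other blocks from negative to positive summands are the matrices (1).

The operator $Z$ preserves both labels, so it consists of the block $M:\bar\nu\to\nu$ and its adjoint. The relation $JZ=ZJ$ says that $M=M^T$.

### Proof of Theorem A

**Step 1: the second-order condition.** The operator $\omega$ has blocks only between the pairs
$$\{L,\nu\},\ \{L,e\},\ \{\bar u,\nu\},\ \{\bar u,e\},\ \{\bar\nu,e\},\ \{Q,u\},\ \{Q,d\}.$$
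The operator $\omega^\circ$ has blocks only between the conjugate pairs. The summands occurring in both lists are $\nu,\bar\nu,u,\bar u$. Hence $\omega\omega^\circ$ has eight possible blocks, all in different positions. Four of them are
$$\bar L\to\bar\nu\to e,\qquad u\to\bar\nu\to e,\qquad \bar Q\to\bar u\to\nu,\qquad \bar Q\to\bar u\to e.$$
Their components are the four kinds of products in (2). The other four are
$$\bar e\to\nu\to L,\qquad \bar e\to\nu\to\bar u,\qquad \bar\nu\to u\to Q,\qquad \bar e\to u\to Q,$$
and their components are the transposes of these products.

No final summand in these eight paths is an initial one, so $(\omega\omega^\circ)^2=0$. Now $[\omega,\omega^\circ]=0$ means that $\omega\omega^\circ$ is self-adjoint, and a self-adjoint nilpotent operator is zero. So the second-order condition is equivalent to (2).

Equations (2) say that the ranges of $a_\ell$ and $x_c$ are orthogonal to $P_D$, and that the ranges of $f_\ell$ are orthogonal to $K_D$. Thus they say that $D\in\mathcal V_{P_D,K_D}$. It follows that
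$$\Sigma=\bigcup_{P,K}\mathcal V_{P,K}.\tag{4}$$

**Step 2: the enclosing algebra.** Let $D\in\mathcal V_{P,K}$, with $P,K$ arbitrary. Define graded modules
$$X=P^\perp\oplus F_e\oplus(V_2\otimes F_L)\oplus(V_3\otimes\bar K)\oplus\bar P,\qquad Y=K^\perp\oplus F_d\oplus(V_2\otimes F_Q).$$
The five summands of $X$ lie in $H_\nu,H_e,H_L,H_{\bar u},H_{\bar\nu}$ respectively. The three summands of $Y\otimes\bar V_3$ lie in $H_u,H_d,H_Q$. Adding the images of these spaces under $J$ gives an orthogonal decomposition
$$H=X\ \oplus\ \bar X\ \oplus\ (Y\otimes\bar V_3)\ \oplus\ (V_3\otimes\bar Y).$$
With respect to it, put
$$B=\operatorname{End}(X)\ \oplus\ \mathbb C1\ \oplus\ (\operatorname{End}(Y)\otimes1)\ \oplus\ (\operatorname{End}(V_3)\otimes1).$$
Then
$$B'=\mathbb C1\ \oplus\ \operatorname{End}(\bar X)\ \oplus\ (1\otimes\operatorname{End}(\bar V_3))\ \oplus\ (1\otimes\operatorname{End}(\bar Y))=B^\circ .$$

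All of $\bar X$ has left label $1$, so $\mathcal A\subseteq B$. By the definition of $\mathcal V_{P,K}$,
$$\omega=\omega_X\oplus0\oplus(\omega_Y\otimes1)\oplus0\in B,$$
where $\omega_X$ and $\omega_Y$ are assembled from the diagrams $\mathsf X$ and $\mathsf Y$.

By Lemma 2, $D$ is Hodge if and only if the pairs
$$(X,\omega_X),\qquad (Y,\omega_Y),\qquad (V_1,0),\qquad (V_3,0)$$
are irreducible and pairwise inequivalent. Both $X$ and $Y$ contain $V_2$, so only the first two pairs can be equivalent.

**Step 3: irreducibility.** The commutant of $\mathcal A$ and $\omega_X$ on $X$ is stable under conjugation by the grading. The five vertices of $\mathsf X$ carry different combinations of left label and grading. So the even part of the commutant is exactly the algebra of self-intertwiners of $\mathsf X$.

Suppose this even part consists of scalars, and let $T$ be an odd element of the commutant. The summand $F_e\neq0$ is the only one with left label $1'$, so $T$ vanishes on it. Since $T^*T$ is a scalar, $T=0$.

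Thus $(X,\omega_X)$ is irreducible if and only if $\mathsf X$ is. The same argument, using $F_d$, applies to $Y$.

Next, $z$ vanishes on the conjugate of $P\ominus P_D$, and all $x_c,y_c$ vanish on the conjugate of $K\ominus K_D$. These spaces form a proper subdiagram of $\mathsf X$. Therefore
$$\mathsf X\text{ irreducible}\quad\Longrightarrow\quad P=P_D\ \text{ and }\ K=K_D.\tag{5}$$

**Step 4: equivalence.** Suppose $(X,\omega_X)$ and $(Y,\omega_Y)$ are irreducible and equivalent. The module $Y$ contains no copy of $V_3$, so $K=0$ and $x_c=y_c=0$. The operator $\omega_Y$ has no block between left labels $1$ and $1'$, so $z=0$. By (5), $P=0$.

The equivalence is now a triple $U_1,U_2,U_3$ as in the definition of quark–lepton symmetry. Conversely, if $D$ is quark–lepton symmetric and $\mathsf X$ is irreducible, then $P=K=0$ by (5), and the triple is an equivalence.

We have proved, for every $P$ and $K$:

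> **(∗)** An operator $D\in\mathcal V_{P,K}$ is Hodge if and only if $\mathsf X$ and $\mathsf Y$ are irreducible and $D$ is not quark–lepton symmetric. In that case $(P,K)=(P_D,K_D)$ and $\mathrm{Cl}_D=B$.

Theorem A follows by taking $(P,K)=(P_D,K_D)$ and counting $\dim X$ and $\dim Y$. ∎

### Proof of Theorem B

**Existence.** Fix $P,K$ of dimensions $r,k$. The dimension vectors of $\mathsf X$ and $\mathsf Y$ have connected support, because $n_e,n_L,n_d,n_Q\ge1$. The inequalities $\rho_i\ge0$ at the eight vertices are exactly (3); at a vertex of dimension zero the corresponding inequality is automatic.

Moreover, $\rho_e+\rho_L\ge n_e+n_L>0$ and $\rho_d+\rho_Q\ge n_d+n_Q>0$. If either dimension vector is the indicator of two vertices, those vertices are joined by a double edge, so the vector is ample. Hence both vectors are simple if and only if both are ample, if and only if (3) holds. By Lemma 3(b) and (∗), condition (3) is necessary.

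Assume (3). By Lemma 3(a), the operators in $\mathcal V_{P,K}$ with a reducible diagram form a closed semialgebraic set of codimension at least $2$.

Outside that set, quark–lepton symmetry requires $r=k=0$ and that the two diagrams have the same dimension vector $\mathbf d$. For fixed $\mathsf Y$, the equivalent diagrams $\mathsf X$ form one orbit of the compact group $\prod_iU(d_i)/U(1)$. By Lemma 3(a), this orbit has dimension at most $\sum_i d_i^2-1\le\dim R(\mathbf d)-2$.

So the non-Hodge operators in $\mathcal V_{P,K}$ form a closed semialgebraic set of codimension at least $2$. Its complement $\mathcal H\cap\mathcal V_{P,K}$ is nonempty, connected, open and dense in $\mathcal V_{P,K}$.

**Components.** The compact connected group $G=U(F_\nu)\times U(F_u)$ acts on $H$, commuting with $A$, $J$ and $\gamma$. It therefore preserves $\mathcal H$. It acts transitively on $\mathrm{Gr}_r(F_\nu)\times\mathrm{Gr}_k(F_u)$.

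As in the standard resolution of a variety of complexes, let $\mathcal E_{r,k}$ be the homogeneous vector bundle over this product with fibre $\mathcal V_{P,K}$. The map
$$\pi:\mathcal E_{r,k}\to\Sigma,\qquad (P,K,D)\mapsto D,$$
is proper, so its image $\Sigma_{r,k}$ is closed. By (4), the sets $\Sigma_{r,k}$ cover $\Sigma$. The non-Hodge points of each $\mathcal E_{r,k}$ form a closed set, so $\mathcal H$ is open in $\Sigma$.

By (∗), $\mathcal H\cap\Sigma_{r,k}=\mathcal H_{r,k}$. These finitely many disjoint sets are therefore both closed and open in $\mathcal H$. When (3) holds, $\mathcal H_{r,k}=G\cdot(\mathcal H\cap\mathcal V_{P,K})$ is connected and dense in $\Sigma_{r,k}$.

**Smoothness and dimension.** By (∗), $\pi$ maps the open set $\pi^{-1}(\mathcal H)$ bijectively onto $\mathcal H_{r,k}$. Consider the spectral subspaces of $z^T\bar z$ and of $\sum_c(x_c^T\bar x_c+y_c^T\bar y_c)$ belonging to the $r$, respectively $k$, largest eigenvalues. Near a point of $\mathcal H_{r,k}$ they depend smoothly on an arbitrary Dirac operator. They give a smooth local extension of the inverse of this bijection, so the bijection is an embedding.

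Adding the dimensions of base and fibre gives
$$
\begin{aligned}
\tfrac12\dim_{\mathbb R}\mathcal H_{r,k}={}&r(n_\nu-r)+k(n_u-k)+(2n_L+3k)(n_\nu+n_e-r)\\
&+rn_e+2n_Q(n_u+n_d-k)+\tfrac12n_\nu(n_\nu+1).
\end{aligned}
$$

**The case of $n$ generations.** All pairs $0\le r,k\le n$ satisfy (3). The dimension formula specializes to the stated one, and Theorem A gives the list of Clifford algebras.

The space $\mathcal V_{P,K}$ is defined by
$$\operatorname{ran}a_\ell,\ \operatorname{ran}x_c\subseteq P^\perp\subseteq\ker\bar z,\qquad \operatorname{ran}\bar f_\ell\subseteq\overline{K^\perp}\subseteq\ker x_c\cap\ker y_c .$$
So in the stated complex coordinates, $\mathcal E_{r,k}$ is an algebraic vector bundle over the Grassmannians parametrizing $P^\perp$ and $\overline{K^\perp}$. Hence $\Sigma_{r,k}$ is an irreducible closed subvariety. None of these subvarieties contains another, because $\mathcal H_{r,k}$ is nonempty and meets only $\Sigma_{r,k}$. ∎

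### Proof of Corollary C

Here (2) holds and $P_D=K_D=0$. If some $\Upsilon_p$ is not surjective, then $\ker\Upsilon_p^*$ is a proper nonzero subdiagram. Assume all four are surjective.

Let $(N',E',L')$ be a subdiagram of $\mathsf X$. Since $\Upsilon_\nu\Upsilon_\nu^*$ is invertible and preserves $N'$,
$$N'=\Upsilon_\nu\Upsilon_\nu^*N'\subseteq\Upsilon_\nu L'\subseteq N'.$$
Thus $N'=\Upsilon_\nu L'$, and likewise $E'=\Upsilon_eL'$. So subdiagrams correspond exactly to subspaces $L'$ invariant under $h_\nu$ and $h_e$. The same holds for $\mathsf Y$.

A quark–lepton symmetry gives a unitary $U=U_3$ conjugating $(h_\nu,h_e)$ to $(h_u,h_d)$. Conversely, given such a $U$, the formulas $U_1\Upsilon_\nu\xi=\Upsilon_uU\xi$ and $U_2\Upsilon_e\xi=\Upsilon_dU\xi$ define unitaries, and $(U_1,U_2,U)$ is a quark–lepton symmetry. Now apply Theorem A. ∎

## 5. All finite real spectral triples

Fix $\mathcal A=\bigoplus_{i\in I}\operatorname{End}(V_i)$, with $v_i=\dim V_i$, and fix the signs. We describe the even case. In the odd case, omit everything involving $\tau,\gamma,\eta,\varepsilon''$ and $q$; then no module is graded, and "$\tau$-orbit" means a single point.

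Choose a minimal projection $p_i\in\operatorname{End}(V_i)$ for each $i$. The *multiplicity matrices* of a background are
$$m_{ij}=\operatorname{tr}(p_ip_j^\circ),\qquad q_{ij}=\operatorname{tr}(\gamma\,p_ip_j^\circ).$$

They determine the background up to unitary equivalence [Ca]. Indeed, they give the dimensions of the graded multiplicity spaces, and $J$ permutes these spaces antiunitarily. When $J$ exchanges two of them, one chooses matching bases. When it preserves one, it is a real or quaternionic structure, which is unique up to unitary equivalence.

Let $\Gamma$ be the graph on $I$ with
$$w_{ij}=v_iv_j-\delta_{ij}.$$
Let $\Gamma^\pm$ be the bipartite graph on $I\times\{+,-\}$ with $w_{ij}$ edges between $(i,+)$ and $(j,-)$.

A potential on $W=\bigoplus_iV_i\otimes\mathbb C^{d_i}$ is the same as a diagram on $\Gamma$ of dimension vector $(d_i)$. To see this, expand its blocks in bases of $\operatorname{Hom}(V_j,V_i)$ for $i\ne j$, and of the traceless Hermitian operators on $V_i$ for $i=j$. In the same way, a potential on a graded module is a diagram on $\Gamma^\pm$.

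### Types and their models

A *type* $\mathsf t$ consists of:

- a finite set $S$ with commuting involutions $\sigma$ and $\tau$, where $\sigma$ has no fixed point if $\varepsilon=-1$, and $\sigma\tau$ has no fixed point if $\varepsilon\varepsilon''=-1$;
- nonzero modules $W_s$, for $s\in S$, with $W_{\tau s}=W_s$;
- for each $s$ with $\tau s=s$, a grading $\gamma_s$ of the module $W_s$ and a sign $\eta_s$, with $\eta_{\sigma s}=\varepsilon''\eta_s$.

If $\tau s\ne s$, we regard $W_s$ as ungraded and put $\gamma_s=1$ and $\eta_s=1$ in the formulas below.

The *model* of $\mathsf t$ is $H_{\mathsf t}=\bigoplus_sH_s$, where $H_s=\operatorname{Hom}(W_{\sigma s},W_s)$ has the Hilbert–Schmidt inner product. The algebra $B_{\mathsf t}=\bigoplus_s\operatorname{End}(W_s)$, and with it $\mathcal A$, acts by left composition. For $\xi\in H_s$, put
$$J\xi=\zeta_s\,\xi^*\in H_{\sigma s},\qquad \gamma\xi=\eta_s\,\gamma_s\,\xi\,\gamma_{\sigma s}\in H_{\tau s}.\tag{6}$$
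To define the signs $\zeta$, choose one $s$ in each $\langle\sigma,\tau\rangle$-orbit and set
$$\zeta_s=1,\quad\zeta_{\sigma s}=\varepsilon,\qquad\text{and, if }\tau s\ne s,\quad \zeta_{\tau s}=\varepsilon'',\quad\zeta_{\sigma\tau s}=\varepsilon\varepsilon''.\tag{7}$$
The fixed-point conditions make (7) consistent.

Substitution gives $J^2=\varepsilon$, $\gamma^2=1$ and $J\gamma=\varepsilon''\gamma J$. The algebra $B_{\mathsf t}^\circ$ consists of the right compositions, so $B_{\mathsf t}^\circ=B_{\mathsf t}'$. A potential in $B_{\mathsf t}$ is a family of potentials $\omega_s$ on the $W_s$, with $\omega_{\tau s}=-\omega_s$ whenever $\tau s\ne s$.

Let $\mathbf d_s\in\mathbb Z_{\ge0}^I$ be the multiplicity vector of $W_s$. For graded $W_s$, put $\mathbf e_s=\mathbf d_s^+-\mathbf d_s^-$. Taking traces in (6), the model has
$$m=\sum_{s\in S}\mathbf d_s\mathbf d_{\sigma s}^T,\qquad q=\sum_{\tau s=s}\eta_s\,\mathbf e_s\mathbf e_{\sigma s}^T .\tag{8}$$

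Call $\mathsf t$ *admissible* if the following three numerical conditions hold.

- **(T1)** Each $W_s$ has a simple dimension vector, on $\Gamma^\pm$ if $W_s$ is graded and on $\Gamma$ otherwise.
- **(T2)** If $\tau s\ne s$, the image of $\mathcal A$ in $\operatorname{End}(W_s)$ has dimension at least $3$.
- **(T3)** For each $i$, there is at most one $s$ such that $W_s\cong V_i$ and either $W_s$ is graded or $v_i=1$.

**Theorem D.**

1. *A finite real spectral triple is Hodge if and only if it is unitarily equivalent to a model $H_{\mathsf t}$ with $D=\omega+\varepsilon'\omega^\circ+Z$ as in Lemma 1, where $\omega\in B_{\mathsf t}$ and the pairs $(W_s,\omega_s)$ are irreducible and pairwise inequivalent. In that case $\mathrm{Cl}_D=B_{\mathsf t}$.*
2. *Such potentials $\omega$ exist if and only if $\mathsf t$ is admissible. They then form a dense Zariski open subset of the potentials in $B_{\mathsf t}$.*
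3. *A background carries a Hodge Dirac operator if and only if its multiplicity matrices have the form (8) for an admissible type. The Clifford algebras of its Hodge operators are, up to isomorphism, exactly the corresponding $B_{\mathsf t}$.*

Part 3 is a finite test, since $\sum_s\dim W_s\dim W_{\sigma s}=\dim H$. The types found in §4 have $\tau=\mathrm{id}$, with $\sigma$ exchanging $X$ with $V_1$ and $Y$ with $V_3$.

**Lemma 4.** *Let $W\neq0$ be a module.*

(a) *If $W$ is ungraded, it has a potential with $(W,\omega)$ irreducible if and only if its dimension vector is simple on $\Gamma$.*

(b) *In that case, one can also arrange that $(W,\omega)$ is inequivalent to $(W,-\omega)$ if and only if the image of $\mathcal A$ has dimension at least $3$.*

(c) *If $W$ is graded, it has a potential with $(W,\omega)$ irreducible if and only if its dimension vector is simple on $\Gamma^\pm$.*

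*Proof.* (a) This is Lemma 3(b).

(b) If the image is $\mathbb C$, every potential is zero. If it is $\mathbb C^2$, every potential is off-diagonal, and $\operatorname{diag}(1,-1)$ conjugates it to its negative.

Otherwise the support contains either a vertex with $v_i\ge2$ or three distinct vertices. In the first case consider $\operatorname{tr}(a\omega)$, with $a\in\operatorname{End}(V_i)$ nonzero, traceless and Hermitian. It is nonzero at $\omega=a$. In the second case consider $\operatorname{tr}\omega^3$. It is nonzero at the adjacency matrix of a triangle formed by unit vectors in three different isotypic components.

Each is an odd polynomial in $\omega$, invariant under equivalence. Irreducibility is a nonempty Zariski open condition, so the polynomial is nonzero at some irreducible $\omega$. That $\omega$ is inequivalent to $-\omega$.

(c) Subdiagrams correspond to graded invariant subspaces, so necessity follows from Lemma 3(b).

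Conversely, let $\mathbf d=(\mathbf d^+,\mathbf d^-)$ be simple, and let $\omega$ have an irreducible diagram. The even part of the commutant of $\mathcal A$ and $\omega$ then consists of scalars. If $(W,\omega)$ is reducible, the commutant contains a nonzero odd self-adjoint $T$, which we can scale so that $T^2=1$. This forces $\mathbf d^+=\mathbf d^-$, so we are done unless that equality holds.

Suppose it holds. Then $\mathbf d$ is ample. Indeed, the only indicator vector to consider is that of two adjacent vertices $(i,+),(i,-)$, and these are joined by $v_i^2-1\ge3$ edges.

The odd self-adjoint unitaries $T$ commuting with $\mathcal A$ form a manifold of dimension $\frac12\sum_\alpha d_\alpha^2$, where $\alpha$ runs over the vertices of $\Gamma^\pm$. Given $T$, use it to identify $W^+$ with $W^-$. A potential commutes with $T$ exactly when its off-diagonal block is self-adjoint, and such potentials form a subspace of dimension $\frac12\dim R(\mathbf d)$.

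By Lemma 3(a), the sum of these two dimensions is less than $\dim R(\mathbf d)$. Hence some potential has an irreducible diagram and commutes with no such $T$. ∎

### Proof of Theorem D

**Part 1.** Sufficiency is Lemma 2.

Conversely, let $D$ be Hodge. Write $C=\mathrm{Cl}_D=\bigoplus_{s\in S}\operatorname{End}(W_s)$, with minimal central projections $\pi_s$. Conjugation by $J$ exchanges $C$ and $C'$, so it preserves the centre $C\cap C'$. Conjugation by $\gamma$ defines an automorphism $\theta$ of $C$ fixing $\mathcal A$. Hence
$$J\pi_sJ^{-1}=\pi_{\sigma s},\qquad \gamma\pi_s\gamma=\pi_{\tau s}$$
define commuting involutions $\sigma$ and $\tau$ of $S$.

If $\tau s\ne s$, use $\theta$ to identify $W_{\tau s}$ with $W_s$. If $\tau s=s$, then $\theta$ acts on $\operatorname{End}(W_s)$ as conjugation by a self-adjoint unitary $\gamma_s$ commuting with $\mathcal A$.

Let $C$ act on the right by $\xi c=c^\circ\xi$. Then $\pi_sH$ is an $\operatorname{End}(W_s)$–$\operatorname{End}(W_{\sigma s})$ bimodule. It is irreducible, because $C^\circ=C'$, and $\pi_sC$ and $\pi_sC'$ generate $\operatorname{End}(\pi_sH)$. We can therefore identify $\pi_sH$ unitarily with $\operatorname{Hom}(W_{\sigma s},W_s)$, uniquely up to a phase.

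We have
$$J(c_1\xi c_2)=c_2^*\,(J\xi)\,c_1^*,\qquad \gamma(c_1\xi c_2)=\theta(c_1)\,(\gamma\xi)\,\theta(c_2).$$
By Schur's lemma, $J$ and $\gamma$ have the form (6) for some phases $\zeta_s$ and $\eta_s$. The relations $J^2=\varepsilon$, $\gamma^2=1$ and $J\gamma=\varepsilon''\gamma J$ become
$$\zeta_{\sigma s}=\varepsilon\zeta_s,\qquad \eta_s\eta_{\tau s}=1,\qquad \zeta_{\tau s}\bar\eta_s=\varepsilon''\eta_{\sigma s}\zeta_s .$$

If $\tau s=s$, these give $\eta_s=\pm1$ and $\eta_{\sigma s}=\varepsilon''\eta_s$. For each pair $s\ne\tau s$, change the phase of one of the two identifications so that $\eta_s=\eta_{\tau s}=1$. Once this is done for all such pairs, they satisfy $\zeta_{\tau s}=\varepsilon''\zeta_s$. These relations show that $\sigma s=s$ implies $\varepsilon=1$, and that $\sigma\tau s=s$ implies $\varepsilon\varepsilon''=1$. So the data form a type $\mathsf t$.

Finally, multiply all the identifications on one $\langle\sigma,\tau\rangle$-orbit by a common phase $\lambda$. This leaves $\eta$ unchanged and multiplies $\zeta$ by $\lambda^2$ on that orbit. We can therefore arrange (7).

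The background is now the model $H_{\mathsf t}$, with $C=B_{\mathsf t}$. Lemmas 1 and 2 give the assertions about $D$.

**Part 2.** Suppose the pairs are irreducible and pairwise inequivalent. Lemma 4 gives (T1). Since $\omega_{\tau s}=-\omega_s$ when $\tau s\ne s$, it also gives (T2). Every module of the kind described in (T3) carries only the zero potential. Two of them with the same $i$ would give equivalent pairs, so (T3) holds.

Conversely, let $\mathsf t$ be admissible. For one $s$ in each $\tau$-orbit, use Lemma 4 to choose $\omega_s$ with $(W_s,\omega_s)$ irreducible. If $\tau s\ne s$, choose it inequivalent to $-\omega_s$, and set $\omega_{\tau s}=-\omega_s$.

Except on the modules described in (T3), we can take $\omega_s\ne0$. This is automatic if $W_s$ is a reducible $\mathcal A$-module or if $\tau s\neq s$. In the remaining case $W_s\cong V_i$ is ungraded with $v_i\ge2$, and any nonzero potential will do.

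Rescale the nonzero potentials so that their norms differ on different $\tau$-orbits. Together with (T3), this makes all the pairs inequivalent. The required set of potentials is thus nonempty. By (G) it is Zariski open, and hence dense.

**Part 3.** Combine parts 1 and 2 with (8) and the fact that $m$ and $q$ determine the background. ∎
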